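\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\classS}{\mathcal S}
\newcommand{\complex}{\mathbb C}
\newcommand{\reals}{\mathbb R}
\newcommand{\integers}{\mathbb Z}
\newcommand{\uhp}{\overline{\mathbb H}}

\begin{document}

\title{A short disproof of the order conjecture in $\classS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bishop's theorem that quasiconformally
equivalent entire functions with three singular values can have
different orders. One test function and a geometric series replace
the explicit quasiconformal construction.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The singular set $S(f)$ of an entire function $f$ is the smallest
closed set containing its critical values and its finite asymptotic
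values. The Speiser class $\classS$ consists of the transcendental
entire functions for which this set is finite, and $\classS_n$ of those
for which it has exactly $n$ points. The order of $f$ is
$$
\rho(f)=\limsup_{z\to\infty}\frac{\log_+\log_+|f(z)|}{\log|z|},
$$
with $\log_+=\max(\log,0)$. Two entire functions $f$ and $F$ are called
equivalent if $\psi\circ f=F\circ\phi$ for some quasiconformal
homeomorphisms $\phi,\psi$ of $\complex$. The equivalence classes in
$\classS$ are the parameter spaces studied by Eremenko and Lyubich
\cite{EL}. Epstein's order conjecture asserted that $\rho$ is constant
on each of them. Bishop \cite{Bishop} disproved it:

\begin{thm} \label{main}
The class $\classS_3$ contains two equivalent functions whose orders
are not equal.
\end{thm}

The purpose of this note is to give a simpler proof. We construct a
function $f$ of finite order with $S(f)=\{-1,0,1\}$, and show that
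moving the singular value $-1$ far to the left makes the order as large
as we like.

Three singular values are needed, because in $\classS_2$ the maps
$\phi,\psi$ can be taken affine. Epstein and Rempe-Gillen \cite{ER}
prove this, show that the order is invariant for functions in $\classS$
with the so-called area property, and give counterexamples whose
singular sets are bounded but infinite. For meromorphic functions with
finitely many singular values, a counterexample was found much earlier
by K\"unzi \cite{Kunzi}.

The overall design of our example is due to Bishop. As in
\cite{Bishop}, the preimage of $[-1,1]$ is a ray carrying finite trees
of exponentially growing size, a deformation shortens the ray, and
quasisymmetry turns this into a change of order. Most of the work in
\cite{Bishop} goes into building a quasiconformal map from a half-plane
onto the complement of the tree, by means of exponential partitions and
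compatible triangulations of five kinds of regions. We show that no
such map is needed. A single real-valued function, given by the formula
(\ref{lambda}) below, carries enough information.

The tools are classical. Defining a Riemann surface by a planar graph,
and finding its type by length--area estimates, go back to Nevanlinna,
Ahlfors and Wittich; see \cite[Chapter 7]{GO} and \cite{Doyle}. Cui
\cite{Cui} gives criteria for an infinite tree to come from an entire
function, and Ivrii, Lin, Rohde and Sygal \cite{ILRS} use modulus
estimates to study the polynomials attached to truncations of the
trivalent tree. Our use of Koebe's theorem in Section \ref{changes} is
in the spirit of the expansion estimate of \cite{EL}. We use no result
from these papers or from \cite{Bishop}. Apart from the uniformization
theorem, the measurable Riemann mapping theorem and basic function
theory, we quote two facts.
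\begin{itemize}
\item Wiman's theorem: a non-constant entire function that is bounded
on a curve tending to $\infty$ has order at least $1/2$
\cite[Chapter 3]{Boas}.
\item Quasisymmetry: if $\phi:\complex\to\complex$ is quasiconformal and
$\phi(0)=0$, there is a constant $H$ such that
$|\phi(z)|\le H|\phi(z')|$ whenever $|z|\le|z'|$
\cite[Chapter 3]{AIM}.
\end{itemize}

Throughout, $\zeta=x+iy$ denotes a point of the closed upper half-plane
$\uhp$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and
$a\simeq b$ if also $b\lesssim a$.

\section{The idea of the proof} \label{idea}

We walk around a tree at unit speed and glue together the points of
$\reals=\partial\uhp$ at which the walk is in the same place. For a
suitable tree, $\cos(\pi\zeta/2)$ respects the gluing and defines a
holomorphic function $f$ on the resulting surface. We want this surface
to be the plane and $f$ to have finite order. Both would follow from
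the length--area method if $\log|\zeta|$ were a function on the surface,
since its Dirichlet integral over each dyadic half-annulus is bounded.

It is not such a function, because glued points have different moduli.
We repair this in the strip $0\le y\le1$. At each vertex the error in
$|\zeta|$ is at most twice the size of the subtree below that vertex,
and the repair costs the sum of the squares of the errors. A ternary
tree of depth $n$ has $3^{n-j}$ subtrees of size about $3^j$, so the
cost is about $\sum_{j\le n}3^{n-j}9^j\simeq 9^n$. This is no more than
the Dirichlet integral that $|\zeta|$ already has on a half-disk of
radius $3^n$.

The tree contains a ray, the spine, along which $f$ oscillates between
$0$ and $1$ like $\cos^2$. After the third singular value is moved far
away, this description remains valid in a wide strip around the spine.
Koebe's theorem then forces the spine to tend to infinity slowly, and
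that raises the order.

\section{The construction} \label{construction}

For $h=0,1,2,\dots$, place a vertex of \emph{height} $h$ at each point
$(m3^{\lceil h/2\rceil},h)$, $m\in\integers$. Join each vertex by a
segment to its \emph{parent}, the nearest vertex of height $h+1$. This
gives a tree $T$; see Figure \ref{tree}. The vertices of height $0$ are
leaves, those of odd height have three children, and all others have
one child. The \emph{spine} is the ray through the vertices
$v_h=(0,h)$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=0.75]
\draw[line width=1.8pt] (0,0)--(0,4.7);
\foreach \a in {-3,0,3}{
  \draw (\a,1)--(\a,2)--(0,3);
  \foreach \b in {-1,0,1} \draw (\a,1)--(\a+\b,0);
}
\foreach \a/\b in {-4/0,-2/0,0/0,2/0,4/0,0/2,0/4}
  \node[circle,draw,fill=white,inner sep=2pt] at (\a,\b) {};
\foreach \a/\b in {-3/0,-1/0,1/0,3/0,-3/2,3/2}
  \node[circle,draw,fill=black,inner sep=2pt] at (\a,\b) {};
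\foreach \a/\b in {-3/1,0/1,3/1,0/3}
  \node[circle,draw,fill=gray!60,inner sep=2pt] at (\a,\b) {};
\foreach \a/\b in {-4/-12,-3/-10,-2/-8,-1/-2,0/0,1/2,2/8,3/10,4/12}
  \node at (\a,-0.55) {\small $\b$};
\foreach \b in {1,2,3,4} \node at (0.4,\b+0.25) {\small $v_{\b}$};
\end{tikzpicture}
\caption{The subtree $T_4$, with the spine in bold. Each leaf is
labeled by the time at which the walk $\gamma$ visits it. The function
$f$ equals $1$, $0$, $-1$ at the white, gray and black vertices
respectively.}
\label{tree}
\end{figure}

Let $T_h$ be the subtree formed by $v_h$ and its descendants. These
subtrees exhaust $T$, and the subtree below any vertex of height $h$ is
a copy of $T_h$. The number $N_h$ of its edges satisfies $N_0=0$,
$N_{2n+1}=3N_{2n}+3$ and $N_{2n+2}=N_{2n+1}+1$, so
\begin{equation} \label{N}
N_{2n}=2\cdot3^n-2\in4\integers.
\end{equation}

The \emph{tour} of the subtree below a vertex $v$ starts at $v$ and,
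for each child from left to right, descends to that child, makes the
tour below it, and returns to $v$. Each edge is crossed in unit time.
Parametrize the tour of $T_h$ by $[-N_h,N_h]$. By symmetry it is the
middle part of the tour of $T_{h+1}$, so the tours combine to a walk
$\gamma:\reals\to T$ with $\gamma(0)=v_0$.

If $v$ has height $h$, the tour below $v$ occupies an interval
$$
I_v=[c_v-N_h,\,c_v+N_h].
$$
The edge from $v$ to its parent is crossed exactly twice, in the two
unit intervals adjacent to $I_v$, and $\gamma(x)=\gamma(2c_v-x)$ on
these intervals. By symmetry, $\gamma(c_v)$ is the leaf directly below
$v$. Hence $c_v=0$ on the spine. Also $c_v$ is always even, since the
height changes by one at each step.

Let $X$ be obtained from $\uhp$ by identifying real points that have
the same image under $\gamma$. We regard $T$ as a subset of $X$. At an
interior point of an edge, two half-disks are fitted together by the
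map $\zeta\mapsto 2c_v-\zeta$. At a vertex of degree $m$, half-disks
centered at its $m$ visiting times are joined cyclically into a cone of
angle $m\pi$, on which suitable branches of $(\zeta-k)^{2/m}$, with $k$
the visiting time, give a local coordinate. Thus $X$ is a non-compact
Riemann surface. It is simply connected, because letting $y$ decrease
to $0$ deforms it onto $T$. Since $2c_v\in4\integers$, the formula
$$
f=\cos(\pi\zeta/2)
$$
respects the identifications and defines a holomorphic function on $X$.

\begin{lemma} \label{values}
The critical points of $f$ are the vertices of positive height, and all
are simple. The critical values are $-1,0,1$, and there are no finite
asymptotic values. Each edge of the spine is mapped homeomorphically
onto $[0,1]$, with $f(v_{2n})=1$ and $f(v_{2n+1})=0$.
\end{lemma}

\begin{proof}
Away from the vertices, $f$ is locally injective. A vertex of odd
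height has cone angle $4\pi$ and is visited at odd integers, where
$\cos(\pi\zeta/2)$ has simple zeros. So $f$ has a double zero there. A
vertex of even height is visited at even integers, where
$\cos(\pi\zeta/2)$ takes the value $\pm1$ with multiplicity two. The
local degree of $f$ is then the degree of the vertex, which is $1$ at a
leaf and $2$ otherwise. The vertices $\gamma(4),\gamma(5),\gamma(6)$
have heights $2,3,2$ and give the critical values $1,0,-1$.

The spine edges above and below $v_{2n}$ are the images under $\gamma$
of $[N_{2n},N_{2n}+1]$ and, if $n\ge1$, of $[N_{2n}-1,N_{2n}]$. So the
last assertion follows from (\ref{N}).

Finally, suppose that $f$ has a finite limit along a curve in $X$. Since
$$
|f+1|+|f-1|=2\cosh(\pi y/2),\qquad |f+1|-|f-1|=2f(\gamma(x)),
$$
$y$ is bounded on the curve and $f(\gamma(x))$ converges. Now $f$ takes
the values $0,\pm1$ at the vertices and $\pm1/\sqrt2$ at the midpoints
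of edges. Hence the projected curve $\gamma(x)$ in $T$ eventually
avoids either all vertices or all midpoints, and so it stays in
finitely many edges. Therefore $x$ is bounded too, and the curve does
not tend to infinity in $X$.
\end{proof}

\section{The order is finite} \label{finite}

For a vertex $v$ of height $h$, set $\ell(v)=|c_v|+N_h$, the maximum of
$|x|$ on $I_v$. Extend $\ell$ linearly over the edges of $T$, and let
$$
d(x)=\ell(\gamma(x))-|x|.
$$
This function is linear between consecutive integers. All visits to $v$
take place during $I_v$, so
\begin{equation} \label{error}
0\le d(k)\le2N_h\qquad\text{if $\gamma(k)$ is a vertex of height $h$.}
\end{equation}
Our test function is $u=\log\lambda$, where
\begin{equation} \label{lambda}
\lambda(x+iy)=1+|x|+y+\max(1-y,0)\,d(x).
\end{equation}
On the real axis $\lambda=1+\ell\circ\gamma$, so $u$ is a continuous
function on $X$, locally Lipschitz away from the vertices. Since
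$\lambda\ge1+|x|+y$, we have $u\ge0$ and the sets $\{u\le t\}$ are
compact.

\begin{lemma} \label{energy}
For $t\ge1$ we have $\iint_{\{u\le t\}}|\nabla u|^2\lesssim t$.
\end{lemma}

\begin{proof}
Given $r\ge1$, let $n$ be the least integer with $N_{2n}\ge r$. Then
$3^n\simeq r$, and $\{\lambda\le r\}$ lies in the rectangle
$|x|\le N_{2n}$, $0\le y\le r$. We have $|\nabla\lambda|=\sqrt2$ for
$y>1$, and $|\nabla\lambda|\lesssim1+d(k)+d(k+1)$ on the square
$[k,k+1]\times[0,1]$.

For $|k|\le N_{2n}$ the vertex $\gamma(k)$ lies in $T_{2n}$. This tree
has $3^{n-j}$ vertices of each of the heights $2j-1$ and $2j$, for
$1\le j\le n$, and no vertex is visited more than four times. At the
leaves $d=0$. By (\ref{N}) and (\ref{error}),
$$
\iint_{\{\lambda\le r\}}|\nabla\lambda|^2
\lesssim r^2+\sum_{|k|\le N_{2n}}d(k)^2
\lesssim r^2+\sum_{j=1}^n3^{n-j}9^j\lesssim r^2.
$$
Take $r=e^j$ and use $\nabla u=\nabla\lambda/\lambda$. We find that the
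integral of $|\nabla u|^2$ over $\{j-1\le u\le j\}$ is bounded
independently of $j\ge1$. Now sum over $j\le\lceil t\rceil$.
\end{proof}

By the uniformization theorem we may identify $X$ with $\{|z|<R\}$,
where $1<R\le\infty$. Dirichlet integrals are conformally invariant, so
Lemma \ref{energy} also holds in the coordinate $z$. The next lemma is
the usual length--area argument.

\begin{lemma} \label{circles}
We have $R=\infty$. Moreover, there is a constant $A\ge1$ such that for
every $r\ge e$ there is an $s\in[r,er]$ with $u<A\log r$ on the circle
$|z|=s$.
\end{lemma}

\begin{proof}
For $t\ge1$ let $u_t=\min(u,t)$, so that
$\iint|\nabla u_t|^2\lesssim t$. Let $m_t(s)$ be the mean of $u_t$ over
$|z|=s$; note that $m_t(1)\le\max_{|z|=1}u$. Integrating along radii
and applying the Cauchy--Schwarz inequality, we get for $1<s<R$
\begin{equation} \label{mean}
m_t(s)\le m_t(1)+\frac1{2\pi}\iint_{1<|z|<s}\frac{|\nabla u_t|}{|z|}
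\lesssim1+\sqrt{t\log s}.
\end{equation}
Since $\{u\le t\}$ is compact, $m_t(s)=t$ for $s$ near $R$. If $R$ were
finite, this would contradict (\ref{mean}) for large $t$.

Next let $L(s)=\int_{|z|=s}|\nabla u_t|\,|dz|$. For almost every $s$,
this bounds the oscillation of $u_t$ on $|z|=s$. By Cauchy--Schwarz
again,
$$
\int_r^{er}L(s)^2\,\frac{ds}s\le2\pi\iint|\nabla u_t|^2\lesssim t.
$$
So for some $s\in[r,er]$ the oscillation is $\lesssim\sqrt t$. Together
with (\ref{mean}), this gives
$$
\max_{|z|=s}u_t\le B\sqrt{t\log r},
$$
where $B\ge1$ does not depend on $r\ge e$ or $t\ge1$. Choose $A=4B^2$
and $t=A\log r$. Then $u_t\le t/2$ on the circle, and hence $u<t$
there.
\end{proof}

Thus $f$ is an entire function, and $S(f)=\{-1,0,1\}$ by Lemma
\ref{values}. The vertices are now points of $\complex$.

\begin{lemma} \label{growth}
We have $\frac12\le\rho(f)\le A$, and $|v_{2n}|\ge e^{n/A}$ for
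$n\ge A$.
\end{lemma}

\begin{proof}
The spine tends to $\infty$ and $f$ is bounded on it, so
$\rho(f)\ge1/2$ by Wiman's theorem. Since
$\log|f|\le\frac\pi2y\le\frac\pi2e^u$, Lemma \ref{circles} and the
maximum principle give $\log|f|\le\frac\pi2r^A$ for $|z|\le r$, whenever
$r\ge e$. Hence $\rho(f)\le A$.

On the part of the spine from $v_{2n}$ onward,
$u\ge\log(1+N_{2n})\ge n$. This unbounded connected set therefore
misses the circle that Lemma \ref{circles} provides for $r=e^{n/A}$,
and so lies outside it.
\end{proof}

\section{The order changes} \label{changes}

Fix $W\ge1$ and put $K=\sinh^2W$. In this section implicit constants
may depend on $W$; the constant $A$ does not. Define a quasiconformal
map of the plane by
$$
\psi(a+ib)=\begin{cases}a+ib,&a\ge0,\\ Ka+ib,&a\le0.\end{cases}
$$
The measurable Riemann mapping theorem gives a quasiconformal
$\phi:\complex\to\complex$, with $\phi(0)=0$, such that
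$$
F=\psi\circ f\circ\phi^{-1}
$$
is entire. By Lemma \ref{values}, $F$ has only simple critical points,
its critical values are $-K,0,1$, and it has no finite asymptotic
values. So $F$ is in $\classS_3$ and is equivalent to $f$.

\begin{lemma} \label{slow}
For $n\ge0$ we have $|\phi(v_{2n})|\lesssim e^{4\pi n/W}$.
\end{lemma}

\begin{proof}
In the strip $\Sigma=\{\xi:|\operatorname{Im}\xi|<W\}$, the function
$\cos^2\xi$ omits the value $-K$ and satisfies $|\cos^2\xi|<\cosh^2W$.
We first show that every local holomorphic solution $\Phi$ of
\begin{equation} \label{lift}
F(\Phi(\xi))=\cos^2\xi
\end{equation}
extends to all of $\Sigma$.

Let $\xi_0\in\Sigma$, and let $D$ be a disk centered at
$w_0=\cos^2\xi_0$ that contains no singular value of $F$ except
possibly $w_0$. Since $F$ has no finite asymptotic values, on each
component of $F^{-1}(D)$ we can write $F=w_0+\chi^m$, where $\chi$ maps
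that component conformally onto a disk centered at $0$. Here $m=1$, or
else $m=2$ and $w_0\in\{0,1\}$. In the second case $\cos^2\xi-w_0$ is
the square of $\cos\xi$ or of $i\sin\xi$. In both cases, the solutions
of (\ref{lift}) with values in this component have the form
$\chi^{-1}\circ q$, where $q$ is entire and $q^m=\cos^2\xi-w_0$. They
are therefore holomorphic in any disk about $\xi_0$ that $\cos^2$ maps
into $D$, whichever component is used. So local solutions continue
along every path in $\Sigma$, and the monodromy theorem proves the
claim.

As $\psi$ fixes $[0,1]$, the function $F$ maps each edge of the
deformed spine $\phi([v_0,v_1]\cup[v_1,v_2]\cup\cdots)$ homeomorphically
onto $[0,1]$. Take the solution $\Phi$ that runs along the first edge,
from $\phi(v_0)$ to $\phi(v_1)$, for $0\le\xi\le\pi/2$. Suppose that
$\Phi$ arrives along the deformed spine at $\phi(v_h)$, $h\ge1$, when
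$\xi=h\pi/2$. Both $F$ and $\cos^2$ have local degree two at these
points, so $\Phi$ is injective near $h\pi/2$. Exactly two arcs of
$F^{-1}([0,1])$ leave $\phi(v_h)$, namely the two spine edges, so
$\Phi$ continues along the next edge. By induction,
$$
\Phi(\pi n)=\phi(v_{2n}),\qquad n\ge0.
$$

The set $\Phi(\Sigma)$ lies in a component $\Omega$ of
$\{|F|<\cosh^2W\}$. This component is simply connected by the maximum
principle, and it omits some point $p\in\complex$. For real $t$, the
disk of radius $W$ about $t$ lies in $\Sigma$. The Schwarz lemma and
Koebe's one-quarter theorem thus give
$$
W|\Phi'(t)|\le4\operatorname{dist}(\Phi(t),\partial\Omega)
\le4|\Phi(t)-p|.
$$
Integrating, $|\Phi(t)-p|\le|\Phi(0)-p|\,e^{4t/W}$ for $t\ge0$. Now put
$t=\pi n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $|z|\ge e$ let $n=\lceil A\log|z|\rceil$. Then $|z|\le|v_{2n}|$ by
Lemma \ref{growth}, so quasisymmetry and Lemma \ref{slow} give
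$$
|\phi(z)|\le H|\phi(v_{2n})|\lesssim|z|^{4\pi A/W}.
$$
Also $|F(\phi(z))|=|\psi(f(z))|\ge|f(z)|$. Consequently
$$
\rho(F)\ge\limsup_{z\to\infty}\frac{\log_+\log_+|f(z)|}{\log|\phi(z)|}
\ge\frac{W}{4\pi A}\,\rho(f).
$$
By Lemma \ref{growth}, $\rho(f)$ is positive and finite. Any
$W>4\pi A$ therefore gives $\rho(F)>\rho(f)$, and $\rho(F)\to\infty$ as
$W\to\infty$.
\end{proof}

\end{document}
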